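\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\n}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Existence and non-existence of minimal $W^{s,\frac ns}$-harmonic maps]{Existence and non-existence of minimal $W^{s,\frac ns}$-harmonic maps in homotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazowiecka and Schikorra proved for $\frac ns\ge2$ that the $W^{s,\frac ns}$-energy has minimizers in a generating set of $\pi_n(\n)$, and in every homotopy class if $\pi_n(\n)=\{0\}$. We extend their theorem to all $s\in(0,1)$, in the form of an energy identity on an arbitrary closed domain, and we show that the condition $\pi_n(\n)=\{0\}$ is necessary.

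We then determine the generating set for maps $\S^2\to\S^2$ if $s\ge\frac12$ and for maps $\S^3\to\S^3$ if $s\ge\frac34$. The least energy in degree $d$ is $|d|$ times the energy of the identity, it is attained if and only if $|d|\le1$, and the nonconstant minimizers are the M\"obius maps. The main tools are a sharp Schwarz lemma and a quartic Douglas formula for the hyperbolic harmonic extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conformally invariant energy need not attain its infimum in a given homotopy class, because a minimizing sequence can lose its topology in bubbles. Sacks and Uhlenbeck \cite{SU} showed for the Dirichlet energy that the classes with a minimizer still generate the second homotopy group. Deciding which classes these are is a finer problem. We study both problems for the energy
\[
E_p(u,\Sigma):=\int_\Sigma\int_\Sigma\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\dif x\dif y,\qquad p=\frac ns,\quad s\in(0,1).
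\]
Here $\Sigma\subset\R^L$ and $\n\subset\R^M$ are smooth closed connected manifolds, $n=\dim\Sigma$, and $|\cdot|$ is the Euclidean norm. For a free homotopy class $\Gamma$ of maps $\Sigma\to\n$ we let $\#\Gamma$ be the infimum of $E_p$ over $\Gamma$. We call $u\in W^{s,p}(\Sigma,\n)$ a \emph{minimizer} if $E_p(u)=\#[u]$. The starting point is \cite[Theorems 1.2 and 7.1]{MS}.

\begin{theorem}[Mazowiecka and Schikorra]\label{th:MS}
Assume $\frac ns\ge2$.
\begin{enumerate}
\item If $\pi_n(\n)=\{0\}$, every homotopy class of maps $\Sigma\to\n$ contains a minimizer.
\item For $\Sigma=\S^n$, the elements of $\pi_n(\n)$ whose free homotopy class contains a minimizer generate $\pi_n(\n)$.
\end{enumerate}
\end{theorem}

Our first result needs no assumption on $s$, $\Sigma$ or $\n$. The sum of homotopy classes which appears in it is defined in Section~\ref{s:prelim}.

\begin{theorem}\label{th:A}
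Let $n\ge1$ and $s\in(0,1)$. For every homotopy class $\Gamma$ of maps $\Sigma\to\n$ there are minimizers $u\colon\Sigma\to\n$ and $w_1,\dots,w_k\colon\S^n\to\n$, $k\ge0$, such that
\begin{equation}\label{eq:identity}
\Gamma\in[u]+[w_1]+\dots+[w_k],\qquad \#\Gamma=E_p(u,\Sigma)+\sum_{i=1}^kE_p(w_i,\S^n).
\end{equation}
All minimizers are H\"older continuous, and both parts of Theorem~\ref{th:MS} hold. Conversely, if $\pi_n(\n)\neq\{0\}$, there is a domain $\Sigma$ isometric to $\S^n$ on which no nontrivial class contains a minimizer.
\end{theorem}

Theorems of this type do not say what the generating set is. For $\n=\S^n$ this is the question, going back to Mironescu \cite{M07}, of which degrees are attained. Theorem~\ref{th:MS} does not even decide degree one. Our main result gives the complete answer for $n\in\{2,3\}$ and $s\ge\frac n4$.

\begin{theorem}\label{th:B}
Let $n=2$ and $s\in[\frac12,1)$, or let $n=3$ and $s\in[\frac34,1)$. Every $u\in W^{s,p}(\S^n,\S^n)$ satisfies
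\begin{equation}\label{eq:sharp}
E_p(u)\ge|\deg u|\,E_p(\id)=|\deg u|\,|\S^n|\,2^{p-n}\pi^{\frac n2}\,\frac{\Gamma(\frac{p-n}2)}{\Gamma(\frac p2)},
\end{equation}
with equality if and only if $u$ is a constant or a M\"obius map. The infimum of $E_p$ in degree $d$ equals $|d|E_p(\id)$, and it is attained if and only if $d\in\{-1,0,1\}$.
\end{theorem}

In particular, \eqref{eq:sharp} gives the best constant in the degree estimate of Bourgain, Brezis and Mironescu \cite{BBM} in this range. The case $n=2$ contrasts with the Dirichlet energy, which is minimized by rational maps in every degree. No minimizer of degree $|d|\ge2$ remains for any $s\in[\frac12,1)$.

The words ``generating set'' are optimal in every rank.

\begin{corollary}\label{co:product}
If $\frac ns>2$, every minimizer $\S^n\to\n_1\times\n_2$ has a constant component. If $n,s$ are as in Theorem~\ref{th:B} and $\n=(\S^n)^k$, the elements of $\pi_n(\n)=\Z^k$ which contain a minimizer are exactly $0,\pm e_1,\dots,\pm e_k$.
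\end{corollary}

We do not determine the attained degrees for $s<\frac n4$, and hence not for any $n\ge4$. Section~\ref{s:degree} works in all dimensions $n\ge2$, but Section~\ref{s:quartic} uses the exponent $4$ and needs $n<4$. Some restriction on $s$ in \eqref{eq:sharp} is to be expected, since for $n=1$ the identity is not a minimizer when $s<\frac18$ \cite{MMS1}.

\subsection*{Outline and strategy of the proofs}
Theorem~\ref{th:A} is proved in Sections~\ref{s:prelim}--\ref{s:existence}. In \cite{MS} the condition $\frac ns\ge2$ comes from the regularity theory for a perturbed energy. We cut minimizing sequences directly along annuli of small energy, so no such theory is needed.

Sections~\ref{s:degree}--\ref{s:nonexistence} contain the proof of Theorem~\ref{th:B}. For $p<4$ the energy $E_p(u)$ is an average of the energies $E_4(\phi\circ u)$ over M\"obius maps $\phi$ (Appendix~\ref{a:average}), so it suffices to treat $p=4$. Let $U$ be the harmonic extension of $u$ to hyperbolic space. In Section~\ref{s:degree} we show that every positively weighted Dirichlet integral of the scalar function $|U|$ is at least $|\deg u|$ times its value for the identity. In Section~\ref{s:quartic} we bound $E_4(u)$ from below by one such integral, with equality for the identity.

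\subsection*{Remarks on earlier work}
For $\Sigma=\S^n$, an energy identity was deduced from the results of \cite{MS} in \cite[Theorem 3.2]{MS2}. It was used in \cite{DGM} to find infinitely many classes with minimizers for certain targets. For first order energies, direct minimization with bubbles is due to Duzaar and Kuwert \cite{DK}. Our sums of classes are a form of the free homotopy decompositions of Van Schaftingen \cite{VS}. We also use averaging with variable radius as in \cite{SchU} and Hersch's normalization \cite{Hersch}. For the Dirichlet energy, classes of spheres without a minimizer were found by Futaki \cite{Futaki}.

The work closest to Theorem~\ref{th:B} is by Martino, Mazowiecka and Schikorra \cite{MMS2}. They prove \eqref{eq:sharp} for $n=1$ and $p\le4$, where Blaschke products give equality in every degree. Their proof rests on Fourier series and complex analysis. One of its ideas, comparing the harmonic extension of $u^k$ with $U^k$ by Dirichlet's principle, has a counterpart in Step~2 of Section~\ref{s:quartic}.

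Estimating the degree by the Jacobian of an extension is the method of \cite{BBM}, and sharp Jacobian bounds of the kind we use are familiar from Besson, Courtois and Gallot \cite{BCG}. Related Schwarz lemmas can be found in \cite{CK,FK,ZK}. Lemma~\ref{la:douglas} belongs to the family of Hardy--Stein and nonlinear Douglas identities \cite{BDL,BGPR}.

\subsection*{Notation}
We write $B_r=B(x_0,r)$ for geodesic balls and identify small ones with Euclidean balls by normal coordinates. The energy measure of $u$ is
\[
m_u(D):=\int_D\int_\Sigma\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\dif y\dif x .
\]
The nearest point projection from a tubular neighborhood onto $\n$ is denoted by $\Pi$. We write $A\lesssim B$ for $A\le CB$, and $A:B$ for the Euclidean scalar product of tensors. M\"obius maps may reverse orientation. For $v\in\R^{n+1}$ with $|v|<1$ we use the M\"obius map of $\S^n$ given by
\begin{equation}\label{eq:phi}
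\phi_v(x):=\frac{x_\parallel+v+\sqrt{1-|v|^2}\,x_\perp}{1+v\cdot x},\qquad
|\phi_v(x)-\phi_v(y)|^2=\frac{(1-|v|^2)|x-y|^2}{(1+v\cdot x)(1+v\cdot y)},
\end{equation}
where $x_\parallel$ and $x_\perp$ are the components of $x$ parallel and orthogonal to $v$.

\section{Preliminaries on homotopy classes and their sums}\label{s:prelim}

The following facts are standard, see \cite{BN} and \cite[Section 2]{MS}. Smooth maps are dense in $W^{s,p}(\Sigma,\n)$. Each map in this space has a homotopy class, which is locally constant in the strong topology and is trivial if the energy is small enough. If $D$ is a ball or an annulus $B_{8r}\setminus B_r$, then
\begin{equation}\label{eq:poincare}
\frac1{|D|^2}\int_D\int_D|u(x)-u(y)|^p\dif x\dif y\lesssim m_u(D).
\end{equation}
Moreover, $|x-y|^{-2n}\dif x\dif y$ is preserved by M\"obius maps of $\S^n$ and by stereographic projection.

The group $\pi_n(\n)$ acts on the based homotopy classes of maps $\Sigma\to\n$ by pinching off a small ball. For $\Sigma=\S^n$ this is the group law. Let $\Gamma,\Gamma_0$ be free classes on $\Sigma$ and let $\Gamma_1,\dots,\Gamma_k$ be free classes on $\S^n$. We write
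\[
\Gamma\in\Gamma_0+\Gamma_1+\dots+\Gamma_k
\]
if there are based classes $c_i$ representing $\Gamma_i$ such that $c_0\cdot c_1^{\pm1}\cdots c_k^{\pm1}$ represents $\Gamma$ for some choice of signs. Geometrically, $\Gamma$ arises from $\Gamma_0$ by attaching the spheres $\Gamma_i$ along suitable paths in $\n$. The action is compatible with the action of $\pi_1(\n)$. Hence the relation is associative and does not depend on the order of $\Gamma_1,\dots,\Gamma_k$.

\begin{lemma}\label{la:noatom}
There is $\eps_0>0$ with the following property. Let $u_j\colon\Sigma\to\n$ be Lipschitz maps of bounded energy such that $u_j\to u$ a.e.\ and $m_{u_j}\rightharpoonup m$. If $m(\{x\})<\eps_0$ for all $x$, then $[u_j]=[u]$ for large $j$.
\end{lemma}

\begin{proof}
By compactness there is $r_0>0$ such that $m_{u_j}(B(x,r_0))\le\eps_0$ for all $x$ and all large $j$. By Fatou's lemma the same holds for $u$. Let $v$ be one of these maps, and let $v^r(x)$ be its average over $B(x,r)$. If $\eps_0$ is small, \eqref{eq:poincare} shows that $v^r$ takes values close to $\n$ for all $r\le r_0$. The continuous maps $\Pi\circ v^r$ are then homotopic to each other, and for small $r$ they represent $[v]$ by \cite{BN}. The claim follows because $u_j^{r_0}\to u^{r_0}$ uniformly.
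\end{proof}

\section{Splitting and gluing estimates}\label{s:split}

In this section we show that a bubble can be removed or attached at almost no cost.

\begin{lemma}[Splitting]\label{la:split}
There are $\eps_1,r_1,C>0$ with the following property. Let $u\colon\Sigma\to\n$ be Lipschitz, let $r<r_1$, and assume $\eta:=m_u(B_{8r}\setminus B_r)\le\eps_1$. Then there are Lipschitz maps $v\colon\Sigma\to\n$ and $w\colon\S^n\to\n$ with $[u]\in[v]+[w]$ and
\[
E_p(v,\Sigma)\le m_u(\Sigma\setminus B_r)+C\eta,\qquad E_p(w,\S^n)\le(1+Cr)\,m_u(B_r)+C\eta .
\]
\end{lemma}

\begin{proof}
Let $A:=B_{8r}\setminus\overline{B_r}$ and $A':=B_{6r}\setminus B_{3r}$.

\textsc{Step 1.} We make $u$ constant on $A'$. Put $\tau(x):=\frac14\min\{r,\dist(x,\R^n\setminus A)\}$. For $|h|\le1$ the maps $\Psi_h(x):=x+\tau(x)h$, extended by the identity, are uniformly bi-Lipschitz on $\Sigma$ and preserve $A$. Let $u_1$ be the average of $u\circ\Psi_h$ over $|h|\le1$. Jensen's inequality and a change of variables give $m_{u_1}(A)\lesssim\eta$. For $x\in A$, the value $u_1(x)$ is an average of $u$ over a ball contained in $A$. So $\dist(u_1,\n)\lesssim\eta^{1/p}$ by \eqref{eq:poincare}.

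Again by \eqref{eq:poincare}, there is $c\in u(A)$ with $\int_A|u-c|^p\lesssim r^n\eta$. On $B_{7r}\setminus B_{2r}$ we have $\tau=r/4$, and therefore $|u_1-c|\lesssim\eta^{1/p}$. Choose $0\le\zeta\le1$ supported in this annulus, with $\zeta=1$ on $A'$ and $|\nabla\zeta|\lesssim1/r$. Then $E_p(\zeta)\lesssim1$, and $u_2:=u_1+\zeta(c-u_1)$ satisfies
\[
|u_2(x)-u_2(y)|\le|u_1(x)-u_1(y)|+C\eta^{1/p}|\zeta(x)-\zeta(y)| .
\]
If $\eps_1$ is small, $\hat u:=\Pi\circ u_2$ is well defined. It equals $u$ outside $A$, it equals $c$ on $A'$, and $m_{\hat u}(A)\lesssim\eta$. Scaling first $\zeta$ and then $\tau$ to zero gives a homotopy from $\hat u$ to $u$. For every Borel set $D$,
\begin{equation}\label{eq:mhat}
m_{\hat u}(D)\le m_u(D\setminus A)+2m_{\hat u}(A)\le m_u(D\setminus A)+C\eta .
\end{equation}

\textsc{Step 2.} Let $v=c$ on $B_{3r}$ and $v=\hat u$ elsewhere. Let $w=\hat u$ on $B_{6r}$ and $w=c$ on $\R^n\setminus B_{6r}$, and transfer $w$ to $\S^n$ by stereographic projection. Then $[u]\in[v]+[w]$.

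For $y\notin B_{6r}$ we have $\int_{B_{3r}}|x-y|^{-2n}\dif x\lesssim\int_{A'}|x-y|^{-2n}\dif x$. Hence
\[
E_p(v,\Sigma)\le m_{\hat u}(\Sigma\setminus B_{3r})+Cm_{\hat u}(A').
\]
On $B_{6r}$ the coordinates distort distances and volumes by a factor $1+O(r)$. Hence
\[
E_p(w,\R^n)\le(1+Cr)m_{\hat u}(B_{6r})+Cr^{-n}\int_{B_{3r}}|\hat u-c|^p\le(1+Cr)m_{\hat u}(B_{6r})+Cm_{\hat u}(A').
\]
We conclude with \eqref{eq:mhat}.
\end{proof}

\begin{lemma}[Gluing]\label{la:glue}
If $\Gamma\in\Gamma_0+\Gamma_1+\dots+\Gamma_k$, then $\#\Gamma\le\#\Gamma_0+\dots+\#\Gamma_k$.
\end{lemma}

\begin{proof}
We may assume $k=1$. Let $\chi$ be a cutoff function which vanishes near $0$ and equals $1$ on $[1,\infty)$. If $g$ is Lipschitz, then $g_r(x):=g(\chi(|x|/r)x)$ is homotopic to $g$, is constant near $x_0$, and satisfies $E_p(g_r-g)=O(r^p)$. So, given $\eps>0$, we find Lipschitz maps $g\in\Gamma_0$ and $w\in\Gamma_1$ with
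\[
E_p(g)<\#\Gamma_0+\eps,\qquad E_p(w)<\#\Gamma_1+\eps,
\]
such that $g=a$ near $x_0$ and $w$, viewed on $\R^n$, equals $b$ outside the unit ball. Reflecting $w$ if necessary, we obtain $\Gamma$ by attaching $w$ to $g$ along some Lipschitz path $\sigma\colon[0,1]\to\n$ from $a$ to $b$.

Points have zero $W^{s,p}$-capacity: there are smooth $\zeta\colon\Sigma\to[0,1]$, equal to $1$ near $x_0$, with arbitrarily small support and energy \cite[Lemma 4.5]{MS}. For a suitable $\zeta$, the map $\tilde g:=g-a+\sigma\circ\zeta$ takes values in $\n$, equals $b$ on some ball $B_\rho$, and still satisfies $E_p(\tilde g)<\#\Gamma_0+\eps$.

For $\lambda<\rho/2$ let $w_\lambda(x):=w(x/\lambda)$, extended by $b$ to $\Sigma$. Then $\tilde g+w_\lambda-b\in\Gamma$. The increments of $\tilde g$ and $w_\lambda$ can both be nonzero only if one point lies in $B_\lambda$ and the other lies outside $B_\rho$. Thus
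\[
\#\Gamma\le E_p(\tilde g)+E_p(w_\lambda,\Sigma)+C_\rho\lambda^n .
\]
Splitting the integral at radius $\sqrt\lambda$ gives $E_p(w_\lambda,\Sigma)\le(1+C\sqrt\lambda)E_p(w)+C\lambda^{n/2}$. Let $\lambda\to0$ and then $\eps\to0$.
\end{proof}

\section{Existence of \texorpdfstring{$W^{s,\frac ns}(\Sigma,\n)$}{Wsp}-minimizers for all \texorpdfstring{$s\in(0,1)$}{s}}\label{s:existence}

Theorem~\ref{th:A} follows from a decomposition of arbitrary bounded sequences.

\begin{proposition}\label{pr:bubbles}
Let $u_j\colon\Sigma\to\n$ be Lipschitz with $E_p(u_j)\to\Lambda<\infty$. There are $u\in W^{s,p}(\Sigma,\n)$ and $w_1,\dots,w_k\in W^{s,p}(\S^n,\n)$ such that, along a subsequence,
\[
[u_j]\in[u]+[w_1]+\dots+[w_k],\qquad E_p(u)+\sum_iE_p(w_i)\le\Lambda .
\]
\end{proposition}

\begin{proof}
We treat first $\Sigma=\S^n$ and then general $\Sigma$, each time by induction on the integer part of $\Lambda/\eps_0$. If $\Sigma=\S^n$, we use Hersch's lemma \cite{Hersch}: a finite measure without atoms can be moved by an orientation preserving M\"obius map to have center of mass zero. So in this case we may assume $\int x\dif m_{u_j}(x)=0$.

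Passing to a subsequence, we have $u_j\to u$ a.e.\ and $m_{u_j}\rightharpoonup m$, with $m(\Sigma)=\Lambda$. If all atoms of $m$ are smaller than $\eps_0$, Lemma~\ref{la:noatom} and Fatou's lemma give the claim with $k=0$. This also starts the induction.

Suppose now that $a:=m(\{x_0\})\ge\eps_0$. Along a subsequence there are radii $r_j\to0$ such that $m_{u_j}(B_{r_j})$ and $m_{u_j}(B_{8r_j})$ both tend to $a$. Lemma~\ref{la:split} gives maps $v_j$ and $\tilde w_j$ with
\[
[u_j]\in[v_j]+[\tilde w_j],\qquad\limsup E_p(v_j)\le\Lambda-a\le\Lambda-\eps_0,\qquad\limsup E_p(\tilde w_j)\le a .
\]
The induction hypothesis applies to a subsequence of $v_j$. If $\Sigma=\S^n$, then $\int x\cdot x_0\dif m=0$ forces $a\le\Lambda-a$, so it also applies to $\tilde w_j$. For general $\Sigma$ we apply the case of the sphere to $\tilde w_j$. Combining the two decompositions proves the claim.
\end{proof}

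\begin{proof}[Proof of Theorem~\ref{th:A}]
\textsc{Step 1: The energy identity.} Apply Proposition~\ref{pr:bubbles} to a smooth minimizing sequence in $\Gamma$. By Lemma~\ref{la:glue},
\[
\#\Gamma\le\#[u]+\sum_i\#[w_i]\le E_p(u)+\sum_iE_p(w_i)\le\#\Gamma .
\]
So $u$ and the $w_i$ are minimizers, and \eqref{eq:identity} holds. If $\pi_n(\n)=\{0\}$, then $\Gamma=[u]$. If $\Sigma=\S^n$, then \eqref{eq:identity} writes every element of $\pi_n(\n)$ as a product of elements containing minimizers and their inverses.

\textsc{Step 2: Continuity.} Let $u$ be a minimizer. For small $r$, uniformly in the center, $m_u(B_{8r})$ is small. Apply Lemma~\ref{la:split} to smooth maps converging strongly to $u$. The resulting spheres $w$ have small energy and are null-homotopic, so the maps $v$ lie in $[u]$. In the limit, minimality gives $m_u(B_r)\le Cm_u(B_{8r}\setminus B_r)$, that is,
\[
m_u(B_r)\le\frac C{C+1}\,m_u(B_{8r}).
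\]
Iteration, \eqref{eq:poincare} and Campanato's theorem show that $u$ is H\"older continuous.

\textsc{Step 3: The converse.} Let $\iota(x):=(\cos x_1,\sin x_1,\dots,\cos x_{n+1},\sin x_{n+1})$ and $\Sigma:=\iota(\S^n)$. The map $\iota$ is an isometric embedding of $\S^n$, and $|\iota(x)-\iota(y)|<|x-y|$ for $x\ne y$. So every nonconstant $u\in W^{s,p}(\Sigma,\n)$ satisfies
\[
E_p(u,\Sigma)>E_p(u\circ\iota,\S^n)\ge\#[u\circ\iota]\ge\#[u].
\]
The last inequality is Lemma~\ref{la:glue} with $\Gamma_0$ trivial.
\end{proof}

\section{A degree estimate for the hyperbolic harmonic extension}\label{s:degree}

In this section $n\ge2$. Let $\HH$ be the unit ball of $\R^{n+1}$ with the metric $4|\mathrm dz|^2/(1-|z|^2)^2$. Gradients, Laplacians, Jacobians and integrals on $\HH$ refer to this metric; see \cite{Stoll} for background. The harmonic extension of $u\colon\S^n\to\S^n$ is
\[
U(z):=\int u\dif\mu_z,\qquad \mathrm d\mu_z(x):=P(z,x)\frac{\mathrm dx}{|\S^n|},\qquad P(z,x):=\Big(\frac{1-|z|^2}{|x-z|^2}\Big)^n .
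\]
We have $\nabla_zP=nP\,\xi_z(x)$, where $\xi_z(x)\in T_z\HH$ is the unit vector pointing to $x$. The map $\xi_z$ is a M\"obius map onto the unit sphere of $T_z\HH$, and it carries $\mu_z$ to the uniform probability measure.

For $u=\id$, the extension $U_\id$ takes the value $f(r)\omega$ at the point with geodesic polar coordinates $(r,\omega)$. Put
\[
\beta:=1-f\coth r,\qquad\kappa:=\frac\beta{1-f\tanh r},\qquad\theta:=\frac{1-(n-1)\kappa}2 .
\]
By Lemma~\ref{la:id}, $f'=n\beta>0$, both $\kappa$ and $\theta$ lie in $(0,1)$, and $U_\id$ is a diffeomorphism of $\HH$ onto the open unit ball.

If $u$ is not constant, then $|U|<1$, and we can define $F:=U_\id^{-1}\circ U\colon\HH\to\HH$. From now on $(r,\omega)$ denote the polar coordinates of $F(z)$, so that
\[
U=f(r)\,\omega .
\]
They are smooth outside the zero set of $U$, which is a null set because $U$ is analytic. Let $JF$ be the Jacobian of $F$, and put
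\[
Q:=\theta(r)|\nabla r|^2+\frac{1-\theta(r)}n\sinh^2r\,|\nabla\omega|^2 .
\]
For $u=\id$ we have $|\nabla r|=Q=JF=1$. The main result of this section is the following.

\begin{theorem}\label{th:flux}
Let $b\colon(0,\infty)\to(0,\infty)$ be continuous with $K:=\int_\HH b(\dist(0,z))\dif z<\infty$. There is a continuous $W\colon(0,\infty)\to(0,\infty)$ such that every smooth nonconstant $u\colon\S^n\to\S^n$ satisfies
\[
\int_\HH b(r)|\nabla r|^2\ge|\deg u|\,K+\int_\HH W(r)\,(Q-|JF|).
\]
\end{theorem}

The last integrand is nonnegative by the following Schwarz lemma.

\begin{lemma}\label{la:schwarz}
Let $u\colon\S^n\to\S^n$ be measurable and nonconstant. Then $|JF|\le Q$ on $\{U\neq0\}$. If $|JF|=Q>0$ at one point of this set, then $u$ agrees a.e.\ with a M\"obius map.
\end{lemma}

\begin{proof}
Fix $z$ with $U(z)\neq0$. Number the target coordinates from $0$ to $n$, and rotate them so that $\omega(z)=(1,0,\dots,0)$. In orthonormal frames, the rows of $DF(z)$ are $R_0=\nabla r$ and $R_i=\sinh r\,\nabla\omega_i$ for $1\le i\le n$. By the Gram--Schmidt process there is an orthonormal basis $e_0,\dots,e_n$ of $T_z\HH$ with $R_i\in\operatorname{span}(e_0,\dots,e_i)$ and $\lambda_i:=R_i\cdot e_i\ge0$. Put $X:=\lambda_0$ and $Y:=\frac1n(\lambda_1+\dots+\lambda_n)$. The inequalities between the means give
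\begin{equation}\label{eq:means}
|JF|=\prod_i\lambda_i\le XY^n,\qquad Q\ge\theta X^2+(1-\theta)Y^2\ge X^{2\theta}Y^{2-2\theta}.
\end{equation}

Let $\xi=(\xi_0,\dots,\xi_n)$ be the coordinates of $\xi_z$ in this basis. Differentiating $U=f(r)\omega$ in the direction $e_i$ yields
\[
\int u_0\,\xi_0\dif\mu_z=\beta X,\qquad\sum_{i=1}^n\int u_i\,\xi_i\dif\mu_z=\frac f{\sinh r}\,Y .
\]
Take $v:=(\tanh r,0,\dots,0)$ in \eqref{eq:phi}. Since $u\cdot\phi_v(\xi)\le1$ and $\int\xi\dif\mu_z=0$,
\begin{equation}\label{eq:schwarz}
\beta X+f\tanh r+\frac{f\,Y}{\sinh r\cosh r}=\int(1+v\cdot\xi)\,u\cdot\phi_v(\xi)\dif\mu_z\le1 .
\end{equation}
We have $f/(\sinh r\cosh r)=1-f\tanh r-\beta$. So \eqref{eq:schwarz} says that $\kappa X+(1-\kappa)Y\le1$. By \eqref{eq:means} and the definition of $\theta$,
\[
|JF|\le XY^n=X^{2\theta}Y^{2-2\theta}\big(X^\kappa Y^{1-\kappa}\big)^{n-1}\le Q\,\big(\kappa X+(1-\kappa)Y\big)^{n-1}\le Q .
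\]
If $|JF|=Q>0$, then equality holds in \eqref{eq:schwarz}, because $n\ge2$. Hence $u=\phi_v\circ\xi$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flux}]
Let $\varphi>0$ solve
\[
\frac{\varphi'}\varphi=\frac\theta{1-\theta}\,\frac{nf}{f'\sinh^2r}\qquad\text{on }(0,\infty).
\]
By Lemma~\ref{la:id}, the right-hand side is $1/r$ plus a smooth odd function. So $\varphi/f$ extends to a smooth even function. For continuous $b\ge0$ define
\[
\chi(r):=\int_r^\infty\frac b{\varphi f'},\qquad W:=\frac{n\chi\varphi f}{(1-\theta)\sinh^2r}.
\]

Assume first that $b$ has compact support in $(0,\infty)$. Since $u$ is continuous, $|U|\to1$ at $\partial\HH$. Hence $\chi(r)\varphi(r)\omega$ is a $C^1$ map with compact support in $\HH$. We test $\Delta U=0$ with it and obtain
\[
\int_\HH(\chi\varphi)'f'\,|\nabla r|^2+\chi\varphi f\,|\nabla\omega|^2=0 .
\]
Now $(\chi\varphi)'f'=W\theta-b$, so this reads
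\begin{equation}\label{eq:WQ}
\int_\HH b(r)|\nabla r|^2=\int_\HH W(r)\,Q .
\end{equation}
By monotone convergence, \eqref{eq:WQ} holds for the function $b$ of the theorem, with $W$ a priori taking values in $(0,\infty]$. For $u=\id$ it gives $\int_\HH W(\dist(0,z))\dif z=K$. So $\chi$ is finite, and $W$ is continuous.

The map $F$ is proper and has boundary values $u$. Thus almost every point of $\HH$ has at least $|\deg u|$ preimages, and the area formula gives $\int_\HH W(r)|JF|\ge|\deg u|\,K$. Together with \eqref{eq:WQ} this is the claim.
\end{proof}

\section{Lower bound for the quartic energy}\label{s:quartic}

The aim of this section is the following estimate.

\begin{theorem}\label{th:quartic}
Let $n\in\{2,3\}$. There is a continuous $b\colon(0,\infty)\to(0,\infty)$ such that
\[
E_4(u)\ge\int_\HH b(r)|\nabla r|^2
\]
for every smooth nonconstant $u\colon\S^n\to\S^n$, with equality for $u=\id$.
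\end{theorem}

The proof has three steps. We express $E_4$ through the covariance of $u$, we replace this covariance by that of the identity, and we remove the angular derivatives by an integration by parts. Put $t:=|U|=f(r)$ and
\[
V(z):=\int(u-U(z))\otimes(u-U(z))\dif\mu_z,\qquad T_{ij}:=\nabla U_i\cdot\nabla U_j .
\]
Then $\tr V=1-t^2$. Also $\Delta V=-2T$, because $V+U\otimes U$ is harmonic.

We record the decay at infinity. Let $\delta:=1-|z|$ and $\hat z:=z/|z|$. The bound $P(z,x)\lesssim\delta^n(\delta+|x-\hat z|)^{-2n}$ shows that $|x-\hat z|$ has first moment $O(\delta)$ and second moment $O(\delta^2\log\frac2\delta)$ under $\mu_z$. Since $|\nabla P|=nP$, we get, with constants depending on $u$,
\begin{equation}\label{eq:decay}
|U-u(\hat z)|+|\nabla U|\lesssim\delta,\qquad|V|+|\nabla V|\lesssim\tr V\lesssim\delta^2\log\tfrac2\delta .
\end{equation}
The sphere $\{|z|=1-\delta\}$ has area $O(\delta^{-n})$, and $n<4$. So functions of size $O(\delta^4\log^2\frac2\delta)$ are integrable on $\HH$, and vector fields of this size have no flux at infinity.

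\subsection{Step 1: A Douglas formula}

\begin{lemma}\label{la:douglas}
There is $c_n>0$ such that $E_4(u)=c_n\int_\HH(\tr V\,\tr T+2\,V:T)$ for all smooth $u$.
\end{lemma}

\begin{proof}
Fix $y\in\S^n$, and let $Z:=U-u(y)$ and $\Phi:=|Z|^4$. Then $\Phi$ is continuous on the closed ball, and
\begin{equation}\label{eq:lapPhi}
\Delta\Phi=4|Z|^2\tr T+8\,(Z\otimes Z):T\ge0 .
\end{equation}
Let $G(z,z')=|\S^n|^{-1}\int_d^\infty\sinh^{-n}\tau\dif\tau$, $d=\dist(z,z')$, be the Green function of $\HH$. The Riesz decomposition of $\Phi$ reads
\[
\int|u(x)-u(y)|^4\dif\mu_z(x)-\Phi(z)=\int_\HH G(z,z')\,\Delta\Phi(z')\dif z' .
\]
We take $z=(1-\delta)y$, divide by $(1-|z|^2)^n$, and let $\delta\to0$.

On the left, $\Phi(z)=O(\delta^4)$ and $|x-y|\le2|x-z|$. By dominated convergence the limit is $|\S^n|^{-1}\int|u(x)-u(y)|^4|x-y|^{-2n}\dif x$.

On the right, the region $d\le1$ contributes $O(\delta^{4-n})$, since $\Delta\Phi=O(\delta^4)$ there by \eqref{eq:decay}. For $d\ge1$ we have $|z-z'|\gtrsim\delta$, and so $|y-z'|\lesssim|z-z'|$. Moreover,
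\[
\sinh^2\frac d2=\frac{|z-z'|^2}{(1-|z|^2)(1-|z'|^2)},
\]
and $G\sinh^{2n}\frac d2$ has a limit $c>0$ as $d\to\infty$. Hence, in this region, $G(z,z')/(1-|z|^2)^n$ is bounded by a constant times $P(z',y)$, and it converges to $cP(z',y)$. Fatou's lemma shows that $P(\cdot,y)\Delta\Phi$ is integrable. Dominated convergence then gives
\[
\frac1{|\S^n|}\int_{\S^n}\frac{|u(x)-u(y)|^4}{|x-y|^{2n}}\dif x=c\int_\HH P(z',y)\,\Delta\Phi(z')\dif z' .
\]
We integrate in $y$ and use \eqref{eq:lapPhi}.
\end{proof}

\subsection{Step 2: Comparison with the identity}
Let $S$ be the trace-free part of $V$. Lemma~\ref{la:douglas} becomes
\begin{equation}\label{eq:E4S}
c_n^{-1}E_4(u)=\int_\HH\frac{n+3}{n+1}(1-t^2)\tr T+2\,S:T .
\end{equation}
Let $S_\id$ be the field $S$ of the identity, and put $S_*:=S_\id\circ F$. By symmetry,
\[
S_*=\gamma(t)\Big(\omega\otimes\omega-\frac I{n+1}\Big).
\]
The function $\gamma$ is studied in Appendix~\ref{a:id}. It is smooth and even on $(-1,1)$, with $\gamma(0)=0$, $|\gamma|\le1-t^2$ and $|\dot\gamma|\le2$. Here the dot denotes $\mathrm d/\mathrm dt$.

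Near $\partial\HH$ we have $|\nabla t|\lesssim|\nabla V|$. So \eqref{eq:decay} gives $|S_*|+|\nabla S_*|\lesssim\delta^2\log\frac2\delta$. We may therefore integrate by parts, and we find $\int\nabla S':\nabla S=2\int S':T$ for $S'=S$ and for $S'=S_*$. It follows that
\begin{equation}\label{eq:dirichlet}
\int_\HH2\,S:T=\int_\HH|\nabla S|^2=\int_\HH4\,S_*:T-|\nabla S_*|^2+|\nabla(S-S_*)|^2 .
\end{equation}
From $U=t\omega$ we compute
\begin{gather*}
\tr T=|\nabla t|^2+t^2|\nabla\omega|^2,\qquad S_*:T=\frac\gamma{n+1}\big(n|\nabla t|^2-t^2|\nabla\omega|^2\big),\\
|\nabla S_*|^2=\frac n{n+1}\dot\gamma^2|\nabla t|^2+2\gamma^2|\nabla\omega|^2 .
\end{gather*}
We insert this into \eqref{eq:E4S} and drop the last term of \eqref{eq:dirichlet}, which vanishes for $u=\id$. The result is
\begin{equation}\label{eq:AB}
c_n^{-1}E_4(u)\ge\int_\HH A(t)|\nabla t|^2+t\,\psi(t)|\nabla\omega|^2,
\end{equation}
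with equality for the identity, where
\[
A:=\frac{(n+3)(1-t^2)+4n\gamma-n\dot\gamma^2}{n+1},\qquad
\psi:=\frac{(n+3)(t-t^3)-4t\gamma}{n+1}-\frac{2\gamma^2}t .
\]

\subsection{Step 3: Proof of Theorem~\ref{th:quartic}}
The function $\psi/t$ is smooth and even, $\dot\psi$ is bounded, and $|\psi|\lesssim1-t^2$. We test $\Delta U=0$ with the smooth map $\psi(t)\omega$. The flux field is $\psi\nabla t=O(\delta^4\log^2\frac2\delta)$, so
\[
\int_\HH\dot\psi\,|\nabla t|^2+t\,\psi\,|\nabla\omega|^2=0 .
\]
Hence the right-hand side of \eqref{eq:AB} equals $\int_\HH a(t)|\nabla t|^2$, where
\[
a:=A-\dot\psi=\frac{2(n+3)t^2+4t\dot\gamma-n\dot\gamma^2}{n+1}+4\gamma+\frac{4\gamma\dot\gamma}t-\frac{2\gamma^2}{t^2}.
\]
Write $\gamma=-ht^2$ and $\dot\gamma=gt$. By Lemma~\ref{la:gamma}, $0\le h\le\frac19$ and $-\frac23\le g\le2$. Since $n\le3$, we have $4+4g-ng^2\ge(2-g)(2+3g)\ge0$. Therefore
\[
\frac a{t^2}=2+\frac{4+4g-ng^2}{n+1}-4h(1+g)-2h^2\ge2-\frac43-\frac2{81}>0 .
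\]
The theorem holds with $b(r):=c_n\,a(f(r))\,f'(r)^2$. \qed

\section{Non-existence of \texorpdfstring{$W^{s,\frac ns}(\S^n,\S^n)$}{Wsp}-minimizers if \texorpdfstring{$|d|\ge2$}{|d|>1}}\label{s:nonexistence}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The assumptions mean that $n\in\{2,3\}$ and $n<p\le4$. The value of $E_p(\id)$ is a Beta integral. Constants give equality in \eqref{eq:sharp}, and so do M\"obius maps by conformal invariance. Let now $u$ be nonconstant, of degree $d$.

\textsc{Step 1: $p=4$.} Take $b$ from Theorem~\ref{th:quartic}. Then $K=E_4(\id)$ in Theorem~\ref{th:flux}. For smooth $u$ the two theorems give
\begin{equation}\label{eq:defect}
E_4(u)\ge|d|\,E_4(\id)+\int_{\{U\ne0\}}W(r)\,(Q-|JF|).
\end{equation}
A general $u$ is a strong limit of smooth nonconstant maps of the same degree. Their extensions converge in $C^1_{\mathrm{loc}}(\HH)$, and the integrands are nonnegative by Lemma~\ref{la:schwarz}. By Fatou's lemma, \eqref{eq:defect} holds for $u$. This proves \eqref{eq:sharp}.

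If equality holds in \eqref{eq:sharp}, then $Q=|JF|$ on $\{U\ne0\}$. As $U$ is not constant, $Q>0$ somewhere in this set. By Lemma~\ref{la:schwarz}, $u$ is a M\"obius map.

\textsc{Step 2: $p<4$.} Since $u$ is bounded, $E_4(u)<\infty$. With the measure $\nu$ of Lemma~\ref{la:average},
\[
E_p(u)=\int E_4(\phi_v\circ u)\dif\nu(v),\qquad E_p(\id)=\int E_4(\id)\dif\nu(v).
\]
Each $\phi_v\circ u$ has degree $d$, so Step~1 gives \eqref{eq:sharp}. In the case of equality, $\phi_v\circ u$ is a M\"obius map for some $v$, and then so is $u$.

\textsc{Step 3.} The class of degree $d\neq0$ is a sum of $|d|$ classes of M\"obius maps. By Lemma~\ref{la:glue} and \eqref{eq:sharp}, its least energy is $|d|E_p(\id)$. By the equality case, this value is attained only if $|d|=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:product}]
For $p>2$ and $a,b\ge0$ we have $(a^2+b^2)^{p/2}\ge a^p+b^p$, with equality only if $ab=0$. Hence every $u=(u_1,u_2)$ satisfies
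\[
E_p(u)\ge E_p(u_1)+E_p(u_2)\ge\#[u_1]+\#[u_2]\ge\#[u],
\]
where the last step is Lemma~\ref{la:glue}. Let $u$ be a minimizer. It is continuous, so for all $x,y$ we have $u_1(x)=u_1(y)$ or $u_2(x)=u_2(y)$.

Suppose $u_1(x)\ne u_1(y)$ for some $x,y$. For any $z$, the value $u_1(z)$ differs from $u_1(x)$ or from $u_1(y)$. Thus $u_2(z)=u_2(x)=u_2(y)$, and $u_2$ is constant.

Finally, a map $(u_1,\mathrm{const})$ is a minimizer if and only if $u_1$ is. So the second assertion follows from Theorem~\ref{th:B}.
\end{proof}

\appendix

\section{Observations on the extension of the identity}\label{a:id}

Let $u=\id$. By symmetry, at the point with polar coordinates $(r,\omega)$ we have
\[
U=f(r)\,\omega,\qquad V=\alpha(r)\,\omega\otimes\omega+\beta(r)\,(I-\omega\otimes\omega),
\]
where $\alpha,\beta>0$ and $\alpha+n\beta=1-f^2$. The function $\gamma$ of Section~\ref{s:quartic} is
\[
\gamma=\alpha-\beta=1-f^2-(n+1)\beta,
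\]
regarded as a function of $t=f(r)$. In particular $|\gamma|\le1-t^2$. The next lemma shows that $\beta$ is the function used in Section~\ref{s:degree}.

\begin{lemma}\label{la:id}
Let $n\ge2$. Then $\beta=1-f\coth r$, $f'=n\beta$, and $0<(n-1)\kappa<1$. The function $f$ extends to a smooth odd function. The functions $\alpha,\beta,\kappa,\theta$ extend to smooth even functions with value $\frac1{n+1}$ at $0$.
\end{lemma}

\begin{proof}
The equation $\Delta U=0$ reads $(f'+nf\coth r)'=0$. Since $f\to1$ at infinity, we get $f'=n(1-f\coth r)$. Hence $f=n\sinh^{-n}r\int_0^r\sinh^n\tau\dif\tau$. This function is smooth and odd, and $f'(0)=\frac n{n+1}$.

Put $v:=\tanh r$. Under $\mu_z$, the variable $y=x\cdot\omega$ has mean $f$, and $1-y^2$ has mean $n\beta$. The density of $y$ is proportional to $\rho(y)=(1-vy)^{-n}(1-y^2)^{n/2-1}$, and
\[
\frac{\mathrm d}{\mathrm dy}\Big[(1-vy)^{1-n}(1-y^2)^{n/2}\Big]=\big(n(v-y)-v(1-y^2)\big)\rho(y).
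\]
Integrating over $(-1,1)$ gives $v\beta=v-f$, which is the formula for $\beta$. The statements about $r=0$ follow.

Finally, $f\tanh r=f^2/(1-\beta)$, so
\[
(1-\beta)\big(1-f\tanh r-(n-1)\beta\big)=\alpha+(n-1)\beta^2>0 .
\]
This proves $0<(n-1)\kappa<1$.
\end{proof}

\begin{lemma}\label{la:gamma}
Let $n\in\{2,3\}$, $h:=-\gamma/t^2$ and $g:=\dot\gamma/t$. Then $0\le h\le\frac19$ and $-\frac23\le g\le2$ on $(0,1)$.
\end{lemma}

\begin{proof}
Primes denote $\mathrm d/\mathrm dr$. Lemma~\ref{la:id} gives
\begin{gather*}
\beta'=(1-(n+1)\beta)\coth r-f=\gamma\coth r-f\beta,\\
\gamma'=-(n-1)f\beta-(n+1)\gamma\coth r .
\end{gather*}
By the second equation, $\gamma\sinh^{n+1}r$ is decreasing, so $h\ge0$. By the first, $\beta$ is then decreasing, so $\beta\le\frac1{n+1}$. We divide the second equation by $ff'=n\beta t$ and use $\coth r=(1-\beta)/t$. This yields
\[
g=\frac{(n+1)k-(n-1)}n,\qquad\text{where }k:=\frac{h(1-\beta)}\beta\ge nh .
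\]
In particular $g\ge-\frac{n-1}n\ge-\frac23$. Moreover,
\[
\frac{\mathrm d}{\mathrm dt}\big(t^{n+1}\gamma\big)=t^{n+2}\big(g-(n+1)h\big)\ge-\frac{n-1}n\,t^{n+2}.
\]
Integration gives $h\le\frac{n-1}{n(n+3)}\le\frac19$. Lastly, $1-\beta=t^2+\alpha+(n-1)\beta$ and $ht^2=\beta-\alpha$, so
\[
k\beta=\beta-(1-h)\alpha+(n-1)h\beta\le\tfrac{11}9\beta .
\]
Hence $g\le\frac32\cdot\frac{11}9<2$.
\end{proof}

\section{An averaging formula over M\"obius maps}\label{a:average}

\begin{lemma}\label{la:average}
Let $n\in\{2,3\}$ and $n<p<4$. There is a positive measure $\nu$ on the open unit ball of $\R^{n+1}$ such that
\[
|x-y|^p=\int|\phi_v(x)-\phi_v(y)|^4\dif\nu(v)\qquad\text{for all }x,y\in\S^n .
\]
\end{lemma}

\begin{proof}
Put $q:=\frac{4-p}2\in(0,1)$, and let $(a)_k$ denote the rising factorial. Let $v$ be a rotation invariant random vector such that $|v|^2$ is the product of two independent Beta variables, with parameters $(q,2-q)$ and $(\frac{n+1}2,\frac{4-n}2)$. For $c\in\R^{n+1}$, the odd moments of $v\cdot c$ vanish, and
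\[
\mathbb E(v\cdot c)^{2k}=\frac{(q)_k}{(2)_k}\,\frac{(\frac{n+1}2)_k}{(\frac52)_k}\,\frac{(\frac12)_k}{(\frac{n+1}2)_k}\,|c|^{2k}.
\]
Since $\frac{(4)_{2k}}{(2k)!}=\frac{(2)_k(5/2)_k}{k!\,(1/2)_k}$, the binomial series gives for $|c|<1$
\[
\mathbb E(1+v\cdot c)^{-4}=\sum_{k\ge0}\frac{(q)_k}{k!}|c|^{2k}=(1-|c|^2)^{-q}.
\]
Let $x\ne y$ and $c=\tau x+(1-\tau)y$, so that $1-|c|^2=\tau(1-\tau)|x-y|^2$. For $A,B>0$ we have
\[
\frac1{A^2B^2}=6\int_0^1\frac{\tau(1-\tau)}{(\tau A+(1-\tau)B)^4}\dif\tau .
\]
Therefore
\[
\mathbb E\,\frac1{(1+v\cdot x)^2(1+v\cdot y)^2}=C_q\,|x-y|^{p-4},\qquad C_q:=6\int_0^1(\tau(1-\tau))^{1-q}\dif\tau .
\]
In view of \eqref{eq:phi}, we take for $\nu$ the law of $v$ multiplied by $C_q^{-1}(1-|v|^2)^{-2}$.
\end{proof}

\end{document}
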